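\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Pl}{\mathbf{Pl}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cont}{\operatorname{cont}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\pc}{\preccurlyeq}
\newcommand{\bh}{\boldsymbol{h}}
\newcommand{\bl}{\boldsymbol{l}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bz}{\boldsymbol{z}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{observation}[proposition]{Observation}
\newtheorem{remark}[proposition]{Remark}
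\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\begin{document}
\title{Cohomology of plactic monoids:\\ Lebed's conjecture and arbitrary characters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The plactic monoid is the monoid of Young tableaux. Lebed conjectured that its Hochschild cohomology with trivial coefficients is the exterior algebra on the alphabet. We prove this over any commutative ring, by giving a free resolution of the trivial module whose length is the size of the alphabet. We then treat an arbitrary character over a field. The outcome is governed by the size $m$ of the smallest interval of letters containing the zeros of the character. The cohomology is finite-dimensional for $m\le 2$, has eventually constant non-zero Betti numbers for $m=3$, and grows exponentially, at a rate $2^{\Theta(m)}$, for $m\ge4$. For $m\le3$ we give the Poincar\'e series. The projective dimension of every one-dimensional module is deduced.
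\end{abstract}

\section{Introduction}

A \emph{column} on the alphabet $A=\{1<2<\dots<n\}$ is a subset of $A$, identified with the decreasing word formed by its letters. Columns are partially ordered by
\[
\{x_1<\dots<x_s\}\pc\{y_1<\dots<y_t\}\quad\Longleftrightarrow\quad s\ge t\ \text{ and }\ x_i\le y_i\ \text{ for all } i\le t,
\]
and a \emph{Young tableau} is a chain $c_1\pc\dots\pc c_k$ of non-empty columns. Schensted's insertion~\cite{Sch} defines a product of tableaux. By a theorem of Knuth~\cite{Knu}, the resulting monoid is generated by $A$ subject to
\[
xzy=zxy\quad(x\le y<z),\qquad\qquad yxz=yzx\quad(x<y\le z).
\]
This is the \emph{plactic monoid} $\Pl_A$ of Lascoux and Sch\"utzenberger~\cite{LS}; see~\cite{Ful} for its uses in combinatorics, representation theory and geometry.

Dubois-Violette and Popov~\cite{DVP} found that the algebra of $\Pl_A$ has global dimension~$3$ when $n=2$. For general $n$, Cain--Gray--Malheiro~\cite{CGM} and Bokut--Chen--Chen--Li~\cite{BCCL} obtained a finite Gr\"obner--Shirshov basis on the column generators. From it Lopatkin~\cite{Lop} derived an Anick resolution, and Hage and Malbos~\cite{HM} derived coherent presentations. Lebed~\cite{Leb1,Leb2} then used the fact that the product of two columns solves the Yang--Baxter equation to obtain an explicit \emph{braided complex}. It computes the Hochschild cohomology $H^*(\Pl_A;\kk,\varepsilon)$, where $\kk$ is a commutative ring on which $\Pl_A$ acts by a \emph{character} $\varepsilon\colon\Pl_A\to(\kk,\cdot)$.

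A character may take any values on the letters. Two choices are studied in~\cite{Leb2}.\footnote{Statements of~\cite{Leb2} are numbered as in its arXiv version.} For the constant character $\varepsilon_1$, Theorem~9 there embeds the exterior algebra $\Lambda(\kk A)$ into the cohomology, and Conjecture~1 predicts equality. (Equality had been stated in~\cite{Lop}, but Lebed points out that surjectivity is not proved there.) For the character $\varepsilon_0$ vanishing on all letters, Theorem~10 there gives $H^1$ and $H^2$, the whole cohomology for $n=2$, and non-vanishing in all degrees for $n\ge3$.

After reminders in Sections~\ref{S:Col} and~\ref{S:Br}, we prove the conjecture in Section~\ref{S:Const}. More precisely, the Koszul complex on $n$ commuting columns resolves the trivial module (Theorem~\ref{T:Koszul}). So with coefficients in any left module, $\Pl_A$ has the cohomology of $\NN^n$. Its cohomological dimension is $n$, although its Hochschild dimension is infinite for $n\ge3$~\cite{Leb2}. The proof is short and uses a classical mechanism, the passage from a monoid to its fractions (cf.~\cite[Ch.~X]{CE}, \cite{MS,DL}). Its combinatorial input is close to Turaev's theorem that principal ideals of $\Pl_A$ always intersect~\cite{Tur}.

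The rest of the paper deals with all characters. In Section~\ref{S:Red} we show that an extreme letter on which $\varepsilon$ is invertible only contributes an exterior factor (Theorem~\ref{T:Red}). Over a field, one may thus shrink $A$ to the smallest interval containing the zeros of $\varepsilon$. Let $m$ be its size. In Section~\ref{S:Stair} we use the braided complex to show that no further collapse occurs: explicit families of cocycles survive whatever the values of $\varepsilon$ inside the interval (Theorem~\ref{T:Lower}). The case $m=3$ is computed in Section~\ref{S:Three}. Section~\ref{S:All} assembles these results into the following classification (Theorem~\ref{T:Main}):
\[
\begin{array}{c|l}
m & H^*(\Pl_A;\kk,\varepsilon)\\ \hline
\le 1 & \text{exterior algebra on $n$ generators}\\
2 & \text{Poincar\'e polynomial } (1+t)^{n-2}(1+2t+2t^2+t^3)\\
3 & \dim H^k=36\cdot 2^{n-3}\text{ or }16\cdot2^{n-3}\text{ for all }k\ge n+3\\
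\ge4 & \text{exponential growth, at a rate strictly between } 2^{m/2-2}\text{ and }2^m.
\end{array}
\]
We also find the projective dimension of every one-dimensional module, which is $n$, $n+1$ or $\infty$. For $m\ge4$ we obtain bounds only, and the exact Betti numbers remain unknown.

\section{Products of columns}\label{S:Col}

Intervals of $A$ are denoted by $[i,j]$, and $c^{(t)}$ is the set of the $t$ largest letters of a column~$c$. Note that $c\supseteq e$ implies $c\pc e$.

The product of two columns $f,g$ is a tableau with two columns $c\pc e$, which may be empty. Put $\sigma(f,g)=(c,e)$. This is the \emph{column braiding} of~\cite{Leb2}. We will compute it by the following well-known rule (compare~\cite[\S2]{Lop}). For $a=1,\dots,n$ in turn, write an opening bracket if $a\in f$, and then a closing bracket if $a\in g$. Match the brackets as usual.

\begin{lemma}\label{L:Bracket}
Let $U\subseteq g$ be the set of letters whose closing bracket is unmatched. Then $\sigma(f,g)=(f\cup U,\,g\setminus U)$.
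\end{lemma}

\begin{proof}
Column-insert the letters of $f$ into $g$, smallest first. A letter $x$ bumps the smallest letter $y\ge x$ of $g$ not yet bumped, if there is one. The bumped letters increase, so they form the second column. A letter $y\in g$ is bumped if and only if $f$ has more letters $\le y$ than there are bumped letters $<y$. The same recursion describes the matched closing brackets.
\end{proof}

\begin{observation}\label{O:Sigma}
Let $\sigma(f,g)=(c,e)$.
\begin{enumerate}
\item One has $f\subseteq c$, $e\subseteq g$ and $|g|\le|c|$. Moreover $(c,e)=(f,g)$ if and only if $f\pc g$.
\item For non-empty $f,g$, one has $e=\emptyset$ if and only if $\min f>\max g$.
\item If $f\subseteq g$, then $(c,e)=(g,f)$.
\item If $c^{(|e|)}\pc e$, then $f=c^{(|f|)}$.
\end{enumerate}
\end{observation}

Only the last point needs a comment. The bracket word of $(c,e)$ is that of $(f,g)$ with the brackets of $U$ reversed. An unmatched opening bracket never precedes an unmatched closing one. Hence the matched pairs do not change, and $U$ is an initial segment of the set of unmatched letters of $c$. If $c^{(|e|)}\pc e$, then the brackets of $c^{(|e|)}$ and $e$ form a balanced word, preceded by those of $c\setminus c^{(|e|)}$. So $U$ is an initial segment of $c$.

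\section{Braided cohomology: a reminder}\label{S:Br}

Let $\kk$ be a non-zero commutative unital ring, and put $R=\kk\Pl_A$. A character $\varepsilon$ makes $\kk$ into a left or right $R$-module $\kk_\varepsilon$. For two characters $\lambda,\rho$, let $H^*(\Pl_A;\lambda,\rho)$ be the Hochschild cohomology with coefficients in $\kk$, where $\Pl_A$ acts by $\lambda$ on the left and by $\rho$ on the right. Bar resolutions identify it with $\Ext^*_R(\kk_\rho,\kk_\lambda)$ for left modules, and also with $\Ext^*_R(\kk_\lambda,\kk_\rho)$ for right modules. For $\lambda=\rho=\varepsilon$ we get the algebra $H^*(\Pl_A;\kk,\varepsilon)$. The character $\varepsilon_1$ is omitted from this notation.

A tuple $(c_1,\dots,c_k)$ of non-empty columns is \emph{critical} if $c_i\not\pc c_{i+1}$ for all $i<k$. Let $C_k$ be the free $\kk$-module on the critical $k$-tuples. All other tuples are declared to be zero. Write $\sigma_i$ for $\sigma$ applied in positions $i,i+1$, and put
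\begin{align*}
\partial(c_1,\dots,c_k)=\sum_{i=1}^k(-1)^{i-1}\big(&\lambda(c'_i)\,(c'_1,\dots,c'_{i-1},c_{i+1},\dots,c_k)\\
&-\rho(c''_i)\,(c_1,\dots,c_{i-1},c''_{i+1},\dots,c''_k)\big),
\end{align*}
where
\[
(c'_i,c'_1,\dots,c'_{i-1})=\sigma_1\cdots\sigma_{i-1}(c_1,\dots,c_i),\qquad
(c''_{i+1},\dots,c''_k,c''_i)=\sigma_{k-i}\cdots\sigma_1(c_i,\dots,c_k).
\]
We speak of \emph{left} and \emph{right terms}. In a right term, $c_i$ \emph{travels} to the right: when the travelling column $r$ meets a column $c$, the first component of $\sigma(r,c)$ is left behind and the second one travels on.

Let $C^k$ be the dual of $C_k$, and $d_{\lambda,\rho}$ the transpose of $\partial$. Put $d_0=d_{\varepsilon_0,\varepsilon_0}$. The cup product of $\varphi\in C^p$ and $\psi\in C^q$ is
\[
\varphi\psi=\sum\nolimits_{s}\operatorname{sgn}(s)\,(\varphi\times\psi)\circ T_{s^{-1}}.
\]
Here $s$ runs over the $(p,q)$-shuffles, and $T_{s^{-1}}$ is the product of the $\sigma_i$ along a reduced word for~$s^{-1}$.

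\begin{theorem}[Lebed, {\cite{Leb1} and \cite[\S\S6--7]{Leb2}}]\label{T:Lebed}
The pair $(C^*,d_{\lambda,\rho})$ is a complex, with cohomology $H^*(\Pl_A;\lambda,\rho)$. The cup product is associative. For $\lambda=\rho$, the differential is a graded derivation, and the cup product induces that of Hochschild cohomology.
\end{theorem}

\begin{observation}\label{O:Travel}
For a critical tuple, the following hold.
\begin{enumerate}
\item In a left term one has $c'_i\supseteq c_1$, strictly if $i>1$.
\item A right term is zero if a non-empty travelling column $r$ meets a column $c$ with $r\pc c$.
\item Once the travelling column is empty, it changes none of the remaining columns.
\end{enumerate}
\end{observation}

Indeed, in Point~1 the column which meets $c_1$ contains $c_2$, so it cannot be $\succcurlyeq c_1$. In Point~2 this is not the first crossing, and $r$ is left behind next to the other component of the previous value of $\sigma$. This pair is not critical. Point~3 is $\sigma(\emptyset,c)=(c,\emptyset)$.

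Denote by $\xi_{\bw}\in C^k$ the indicator function of a critical $k$-tuple $\bw$. For a permutation $s\ne 1$, the values of $T_s$ are never critical. Hence $\xi_{\bw}\xi_{\bw'}=\xi_{\bw\bw'}$ whenever the concatenation $\bw\bw'$ is critical. For non-empty columns $c\pc e$, the definition and Observation~\ref{O:Sigma} give instead
\begin{equation}\label{E:Rel}
\xi_c\xi_e=-\sum_{\substack{(f,g)\text{ critical}\\ \sigma(f,g)=(c,e)}}\xi_f\xi_g,\qquad\text{with }1\le|f|<|c|\text{ and }|e|<|g|\le|c|\text{ in each term.}
\end{equation}
Finally, put $\theta_\lambda=\sum_{c\neq\emptyset}\lambda(c)\xi_c$. Comparing the definitions of $\partial$ and of the cup product, one gets
\begin{align}
d_0\xi_c&=-\sum\nolimits_{0<t<|c|}\xi_{c^{(t)}}\,\xi_{c\setminus c^{(t)}},\label{E:d0}\\
d_{\lambda,\rho}\varphi&=d_0\varphi+\theta_\lambda\varphi-(-1)^k\varphi\,\theta_\rho\qquad(\varphi\in C^k).\label{E:Twist}
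\end{align}

\section{The constant character}\label{S:Const}

The \emph{content} map $\cont\colon\Pl_A\to\ZZ^n$ counts the occurrences of each letter. Its coordinates define classes $\zeta_a\in H^1(\Pl_A;\kk)$, $a\in A$.

The columns $h_j=[1,j]$, $1\le j\le n$, commute by Observation~\ref{O:Sigma}, and their contents form a basis of $\ZZ^n$. So they generate a submonoid $\NN^n\subseteq\Pl_A$ and a polynomial subalgebra $S\subseteq R$. Put $h=h_1\cdots h_n$.

\begin{lemma}\label{L:Yam}
If $u,v\in\Pl_A$ have the same content, then $uh^N=vh^N$ for all $N\ge|u|$.
\end{lemma}

\begin{proof}
The content of $h^N$ is $N(n,n-1,\dots,1)$. So every suffix of the word $uh^N$ has a weakly decreasing content. The tableau of such a word has only the letter $i$ in its $i$th row~\cite[\S5.2]{Ful}, and is thus determined by its content.
\end{proof}

Let $K$ be the Koszul complex of left $R$-modules with $K_p=R\otimes\Lambda^p(\kk^n)$ and differential
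\[
u\otimes e_{j_1}\wedge\dots\wedge e_{j_p}\longmapsto\sum_{i=1}^p(-1)^{i-1}u\,(h_{j_i}-1)\otimes e_{j_1}\wedge\dots\wedge\widehat{e_{j_i}}\wedge\dots\wedge e_{j_p}.
\]

\begin{theorem}\label{T:Koszul}
Let $A$ have $n$ letters, and let $\kk$ be a commutative unital ring.
\begin{enumerate}
\item The complex $K$ is a free resolution of the trivial left $R$-module $\kk$.
\item For every left $R$-module $V$, the restriction $\Ext_R^*(\kk,V)\to\Ext_S^*(\kk,V)$ is bijective.
\item The map $a\mapsto\zeta_a$ extends to an algebra isomorphism $\Lambda(\kk A)\simeq H^*(\Pl_A;\kk)$.
\end{enumerate}
\end{theorem}

\begin{proof}
One has $K=R\otimes_SK_S$, where $K_S$ is the Koszul resolution of $\kk$ over $S$. Thus $K$ is also a complex of right $S$-modules, on which each $h_j-1$ is null-homotopic. So $h$ acts as the identity on $H_*(K)$. Since localization over $S$ is exact,
\[
H_*(K)=H_*(K)\otimes_SS[h^{-1}]=H_*\big(R\otimes_SS[h^{-1}]\otimes_SK_S\big).
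\]
The module $R\otimes_SS[h^{-1}]$ is the direct limit of $R\xrightarrow{\cdot h}R\xrightarrow{\cdot h}\cdots$. Consider the map
\[
uh^{-N}\longmapsto\cont(u)-N\cont(h)
\]
from this limit to the group algebra $\kk\ZZ^n$. It is clearly onto, and it is injective by Lemma~\ref{L:Yam}. The localized complex is therefore the Koszul resolution of $\kk$ over $\kk\ZZ^n=\kk[h_1^{\pm1},\dots,h_n^{\pm1}]$. This proves Point~1. Point~2 follows from $\Hom_R(K,V)=\Hom_S(K_S,V)$.

The composite $\NN^n\to\Pl_A\to\ZZ^n$ sends a basis to a basis, so it induces an isomorphism in cohomology. By Point~2, so does its first arrow. Hence $\cont^*\colon H^*(\ZZ^n;\kk)\to H^*(\Pl_A;\kk)$ is an algebra isomorphism. Its source is the exterior algebra on the coordinate functions.
\end{proof}

Point~3 is Conjecture~1 of~\cite{Leb2}.

\begin{corollary}\label{C:Torus}
The monoid $\Pl_A$ has cohomological dimension $n$, and its classifying space is homotopy equivalent to the $n$-torus. For an infinite totally ordered alphabet $A$, the classifying space is a $K(\ZZ^{(A)},1)$, so that $H^k(\Pl_A;\kk)=\Hom(\Lambda^k\ZZ^{(A)},\kk)$.
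\end{corollary}

\begin{proof}
The resolution $K$ has length $n$, and $H^n(\Pl_A;\kk)\neq0$. The fundamental group of the classifying space is the universal group of $\Pl_A$, which is $\ZZ^n$ by Lemma~\ref{L:Yam}. Take $\kk=\ZZ$. The homology of the universal cover is that of $\kk\ZZ^n\otimes_RK$, so this cover is contractible. For infinite $A$, take the directed union over the finite subalphabets.
\end{proof}

\section{Removing extreme letters}\label{S:Red}

Write $x$ for the letter $1$. For $u\in\Pl_A$, let $|u|_x$ be the number of its letters $x$, and let $u^\flat$ be obtained by erasing them. Erasing $x$ respects the Knuth relations, so we have a morphism
\[
\pi\colon\Pl_A\longrightarrow\ZZ\times\Pl_{[2,n]},\qquad u\longmapsto(|u|_x,u^\flat).
\]

\begin{lemma}\label{L:Flat}
One has $ux^N=u^\flat x^{N+|u|_x}$ for all $N\ge|u|$.
\end{lemma}

\begin{proof}
Each row-inserted $x$ bumps a larger letter out of the first row, as long as there is one. So the first row of $ux^N$ consists of $x$s, and the other rows contain no $x$. The row reading gives $ux^N=u'x^M$ with $u'\in\Pl_{[2,n]}$. Apply $\pi$ to identify $u'$ and $M$.
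\end{proof}

\begin{theorem}\label{T:Red}
Let $B\subseteq A$ be an interval, possibly empty. Let $\lambda,\rho$ be characters which agree and are invertible on the letters outside $B$. Then
\[
H^*(\Pl_A;\lambda,\rho)\simeq\Lambda\big(\kk(A\setminus B)\big)\otimes H^*(\Pl_B;\lambda,\rho),
\]
the exterior generators having degree $1$. For $\lambda=\rho$ this is an isomorphism of graded algebras.
\end{theorem}

\begin{proof}
By induction it is enough to treat $B=[2,n]$ and $B=[1,n-1]$. These two cases are exchanged by the anti-automorphism of $\Pl_A$ which reverses words and replaces $a$ with $n+1-a$. So let $B=[2,n]$.

Let $R'=\kk[x^{\pm1}]\otimes\kk\Pl_B$ be the algebra of $\ZZ\times\Pl_B$. Both characters factor through $\pi$. By Lemma~\ref{L:Flat}, the map $ux^{-N}\mapsto\pi(u)x^{-N}$ identifies the direct limit of $R\xrightarrow{\cdot x}R\xrightarrow{\cdot x}\cdots$ with $R'$, as a left $R$-module. So $R'$ is a flat left $R$-module. Also $\kk_\lambda\otimes_RR'=\kk_\lambda$, because $\lambda(x)$ is invertible.

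Let $F$ be the bar resolution of the right $R$-module $\kk_\lambda$. Then $F\otimes_RR'$ is a free resolution of $\kk_\lambda$ over $R'$. Its natural map to the bar resolution over $R'$ is therefore a homotopy equivalence. Applying $\Hom_{R'}(-,\kk_\rho)$, we see that
\[
\pi^*\colon H^*(\ZZ\times\Pl_B;\lambda,\rho)\longrightarrow H^*(\Pl_A;\lambda,\rho)
\]
is bijective. It is multiplicative when $\lambda=\rho$.

To compute its source, tensor a free resolution of $\kk_\lambda$ over $\kk\Pl_B$ with the two-term resolution $\kk[x^{\pm1}]\xrightarrow{x-\lambda(x)}\kk[x^{\pm1}]$. The latter differential becomes zero in the cochain complex, since $\rho(x)=\lambda(x)$. So the external product from $\Lambda(\kk)\otimes H^*(\Pl_B;\lambda,\rho)$ is bijective. For $\lambda=\rho$, external products are morphisms of graded algebras~\cite[Ch.~XI]{CE}.
\end{proof}

The polynomial ring in one variable has exterior cohomology for every character. Taking $|B|=1$, we obtain an extension of Theorem~\ref{T:Koszul}(3).

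\begin{corollary}\label{C:One}
If $\varepsilon$ is invertible on all letters but at most one, then $H^*(\Pl_A;\kk,\varepsilon)$ is an exterior algebra on $n$ generators of degree $1$.
\end{corollary}

\section{Staircase cocycles}\label{S:Stair}

In this section $n\ge3$. Lebed proved non-vanishing for $\varepsilon_0$ by repeating the pair $(\{1\},\{2,3\})$. We replace this pair with a large family of blocks. We also add a prefix and a suffix which make the values of the characters on the inner letters irrelevant.

\begin{definition}
A \emph{staircase} is a tuple of columns $(c_1,\dots,c_j)$ with $|c_i|=i$ for all $i$, and $c_i\pc c_{i+1}^{(i)}$ for $i<j$. It is a \emph{block} if moreover $j\ge2$, $c_1=\{1\}$, $n\in c_2$ and $1\notin c_j$.
\end{definition}

Staircases are critical, since their columns grow in size. With $l_i=[n-i+1,n]$, we will use the staircases
\[
\bl=(l_1,\dots,l_{n-1}),\qquad \bh_j=(h_1,\dots,h_j),\qquad \bz=(\{1\},\{2,n\}).
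\]
The last one is a block.

\begin{lemma}\label{L:Ann}
\begin{enumerate}
\item For every staircase $\bs$, one has $d_0\xi_{\bs}=0$.
\item If $1\le|e|\le j$, then $\xi_{\bh_j}\xi_e=0$.
\item If $1\le|c|\le n-1$, then $\xi_c\xi_{\bl}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $\bs=(c_1,\dots,c_j)$. Note that $c_{i-1}^{(t)}\pc c_i^{(t)}$ for $t<i$. We show by induction on $i$ that
\[
\xi_{c_1}\cdots\xi_{c_i}\xi_e=0\qquad\text{whenever }1\le|e|\le i\text{ and }c_i^{(|e|)}\pc e.
\]
One has $c_i\pc e$, so \eqref{E:Rel} applies to $\xi_{c_i}\xi_e$. By Observation~\ref{O:Sigma}(4), each of its terms $\xi_f\xi_g$ has $f=c_i^{(t)}$ with $1\le t<i$. There are no such terms for $i=1$. For $i>1$, the induction hypothesis gives $\xi_{c_1}\cdots\xi_{c_{i-1}}\xi_f=0$. This proves the claim. By \eqref{E:d0} and the Leibniz rule, every term of $d_0\xi_{\bs}$ begins with some $\xi_{c_1}\cdots\xi_{c_{i-1}}\xi_{c_i^{(t)}}$, $1\le t<i$, and is thus zero.

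2. One has $h_j\pc e$. In the expansion \eqref{E:Rel} of $\xi_{h_j}\xi_e$, all terms have $1\le|f|\le j-1$. Use induction on $j$; the expansion is empty for $j=1$.

3. We show that $\xi_c\xi_{l_i}\cdots\xi_{l_{n-1}}=0$ for $i\le|c|\le n-1$, by decreasing induction on $i$. One has $c\pc l_i$. In the expansion \eqref{E:Rel} of $\xi_c\xi_{l_i}$, all terms have $i+1\le|g|\le n-1$. There are none for $i=n-1$, and otherwise the induction hypothesis applies to $g$.
\end{proof}

\begin{proposition}\label{P:Words}
Assume that $\lambda(n)=0$ and $\rho(1)=0$. Take blocks $\bs_1,\dots,\bs_r$ with $r\ge0$, and take $j\in\{n-1,n\}$. Then
\[
\bw=\bl\,\bs_1\cdots\bs_r\,\bz\,\bh_j
\]
is a critical tuple, and satisfies $d_{\lambda,\rho}\xi_{\bw}=0$ and $\partial\bw=0$.
\end{proposition}

\begin{proof}
At each junction, a column without the letter $1$ is followed by $\{1\}$. So $\bw$ is critical, and $\xi_{\bw}$ is the product of the cochains of its staircases. Lemma~\ref{L:Ann}(1) gives $d_0\xi_{\bw}=0$. Both characters vanish on the full column $A$. Hence Points~2 and~3 of that lemma give $\xi_{\bh_j}\theta_\rho=0$ and $\theta_\lambda\xi_{\bl}=0$. By \eqref{E:Twist}, $\xi_{\bw}$ is a cocycle.

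We now show that every term of $\partial\bw$ is zero. In the left terms, $c'_i$ contains $l_1=\{n\}$, so $\lambda(c'_i)=0$. A column of $\bh_j$ travels to the right without changing, by Observation~\ref{O:Sigma}(3), and $\rho$ vanishes on it.

Consider the travel of a column from any other staircase $\bs$ of $\bw$. The maxima of the columns of $\bs$ weakly increase. By Observation~\ref{O:Sigma}(1,2), the travelling column therefore leaves $\bs$ as a non-empty subset $f$ of its last column. In particular $1\notin f$. It then meets the column $\{1\}$, and $\sigma(f,\{1\})=(f\cup\{1\},\emptyset)$. So the resulting tuple contains $f\cup\{1\}$ followed by the second column $e$ of the next staircase. It remains to check that $f\cup\{1\}\pc e$, which amounts to $\min f\le\max e$.

If the next staircase is a block, then $\max e=n$. Otherwise $\bs=\bz$ and $e=\{1,2\}$. Since $\sigma(\{1\},\{2,n\})=(\{1,n\},\{2\})$, in this case $f$ is $\{2\}$ or $\{2,n\}$, and $\min f=2$.
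\end{proof}

\begin{theorem}\label{T:Lower}
Let $n\ge3$, and let $\lambda,\rho$ be characters with $\lambda(n)=\rho(1)=0$. For every $k\ge2n$, the $\kk$-module $H^k(\Pl_A;\lambda,\rho)$ has a free direct summand of rank
\[
2^{\binom{n-2}{2}\left\lfloor\frac{k-2n}{n-1}\right\rfloor}.
\]
\end{theorem}

\begin{proof}
The tuples $\bw$ from Proposition~\ref{P:Words} are cycles, so evaluation on them is defined on cohomology. Hence the classes of the $\xi_{\bw}$ form a basis of a direct summand. Different choices of blocks give different tuples, because the one-letter columns mark where the staircases begin.

A staircase $(e_1,\dots,e_{n-2})$ on the letters $[2,n-1]$ yields a block
\[
(\{1\},\,e_1\cup\{n\},\,\dots,\,e_{n-2}\cup\{n\})
\]
of length $n-1$. Reverse the order of the letters and that of the columns. The staircases of length $N$ on $N$ letters then become the Young tableaux of shape $(N,N-1,\dots,1)$. By Weyl's dimension formula there are $2^{\binom N2}$ of them. Now use $\lfloor(k-2n)/(n-1)\rfloor$ arbitrary blocks of this form. The tuple $\bl\bz\bh_j$ has length $2n$ or $2n+1$, so the total length can be adjusted to $k$ by adding copies of $\bz$ and choosing $j$.
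\end{proof}

\begin{remark}
For $\varepsilon_0$, the same proof shows that every concatenation $\bs_1\cdots\bs_r$ of blocks is a cycle whose indicator is a cocycle. So the blocks freely generate a free associative subalgebra of $H^*(\Pl_A;\kk,\varepsilon_0)$. It is non-commutative for $n\ge4$.
\end{remark}

\section{Three letters}\label{S:Three}

From now on $\kk$ is a field. Put $P_\varepsilon(t)=\sum_k\dim H^k(\Pl_A;\kk,\varepsilon)\,t^k$.

\begin{proposition}\label{P:Three}
Let $n=3$ and $\varepsilon(1)=\varepsilon(3)=0$. Then $P_\varepsilon$ equals
\begin{align*}
Q_0&=1+3t+8t^2+20t^3+31t^4+35t^5+\frac{36\,t^6}{1-t}&&\text{if }\varepsilon(2)=0,\\
Q_1&=1+3t+3t^2+5t^3+11t^4+15t^5+\frac{16\,t^6}{1-t}&&\text{if }\varepsilon(2)\neq0.
\end{align*}
\end{proposition}

\begin{proof}
Rescaling the letter $2$ is an automorphism of $R$, so we may assume that $\eta:=\varepsilon(2)$ is $0$ or $1$. We compute the homology of $(C_*,\partial)$. In this proof the columns are named
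\[
a=\{3\},\quad b=\{2\},\quad p=\{1\},\quad q=\{2,3\},\quad u=\{1,3\},\quad v=\{1,2\},\quad c=\{1,2,3\}.
\]
Tuples are written as words, the empty word is $\mathbf 1$, and $y^?$ denotes an optional column $y$.

\medskip\noindent\textbf{The complex.} The order is $c\prec v\prec u\prec p,q\prec b\prec a$, with $p$ and $q$ incomparable. So the critical words are the $a^?b^?Wu^?v^?c^?$, where $W$ is a possibly empty word alternating between $p$ and $q$. On critical pairs, $\sigma$ swaps nested columns. Its other values are
\begin{gather*}
ab\mapsto(q,\emptyset),\quad ap\mapsto(u,\emptyset),\quad bp\mapsto(v,\emptyset),\quad av\mapsto(c,\emptyset),\quad qp\mapsto(c,\emptyset),\\
bu\mapsto(v,a),\quad pq\mapsto(u,b),\quad qu\mapsto(c,a),\quad qv\mapsto(c,b),\quad uv\mapsto(c,p).
\end{gather*}
By Observation~\ref{O:Travel}, the only non-zero left term removes an initial $b$. A right term can be non-zero only if it involves critical crossings alone until the travelling column becomes empty, or leaves the word as $b$.

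Let $D$ be the span of the critical words without $a$ and $b$. Its Hilbert series is $(1+t)^4/(1-t)$. Following each travelling column through the list above, we find for $w\in D$:
\begin{align*}
\partial w&=\delta w, & \partial(bw)&=-b\,\delta w+\eta w-\mu w,\\
\partial(aw)&=-a\,\delta w-\nu w, & \partial(abw)&=ab\,\delta w+a\,\mu w-qw.
\end{align*}
The maps $\mu$ and $\nu$ record the travels of $b$ and $a$ respectively:
\begin{gather*}
\mu(q^?pc^?)=q^?vc^?,\qquad \mu(q^?uv)=q^?vc,\qquad \mu(q^?v^?c^?)=\eta\,q^?v^?c^?,\\
\nu(q^?pv^?c^?)=q^?uv^?c^?,\qquad \nu(q^?u^?v)=q^?u^?c.
\end{gather*}
Here the same options are taken on both sides. To describe $\delta$, let $X$ run over the alternating words in $p,q$ which do not end with $p$. There is one in each length $\ge0$. With $s=(-1)^{|X|+1}$,
\begin{align*}
\delta(qp)&=-c,&\delta(qv)&=-\eta c,\\
\delta(Xpqp)&=s(Xuv-Xpc),&\delta(Xpqv)&=\eta s(Xuv-Xpc),\\
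\delta(Xpqpc)=\delta(Xpquv)&=sXuvc,&\delta(Xpqvc)&=\eta sXuvc,\\
\delta(Xpq)&=\eta sXu,&\delta(Xpqc)&=\eta sXuc.
\end{align*}
All three maps vanish on the words not listed. The identity $\partial^2=0$ implies that $\mu$ and $\nu$ commute with $\delta$.

Put $H=H_*(D,\delta)$. Let $F$, $M$, $G$ be the Hilbert series of $H$, of the image of $\mu_*\colon H\to H$, and of the image of $H\to H_*(C)$. Filter $C$ by the number of columns $a,b$ in a word. The first page of the spectral sequence is $abH\to aH\oplus bH\to H$, with Hilbert series $(1+t)^2F$. The image of the first arrow has series $tM$. All other differentials land in $H$, and their images have total series $F-G$. Therefore
\begin{equation}\label{E:SS}
P_\varepsilon=(1+t)^2F-(1+t)(tM+F-G)=(1+t)\big(G+t(F-M)\big).
\end{equation}
Note that if $\delta w=0$, then $\nu w$ and $\eta w-\mu w$ are boundaries in $C$.

\medskip\noindent\textbf{The case $\eta=0$.} The image of $\delta$ has the basis $c$, $Xuv-Xpc$, $Xuvc$. A basis of $H$ is given by the words of $D$ other than
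\[
qp,\quad c,\quad Xpqp,\quad Xpqpc,\quad Xuv,\quad Xuvc.
\]
Thus $F=1+4t+9t^2+12t^3/(1-t)$. On this basis the non-zero values of $\mu_*$ are $v$, $vc$ and $qvc$, so $M=t+t^2+t^3$.

The following basis words are boundaries in $C$, where $\sim$ means homologous in $D$:
\[
u=\nu p,\quad v=\mu p,\quad uc=\nu(pc),\quad vc=\mu(pc),\quad pc\sim\nu(pv),\quad qpc\sim\nu(qpv).
\]
Every basis word $qw\neq qpc$ has $\delta w=\mu w=0$, and is the boundary $-\partial(abw)$. There remain $\mathbf 1$ and the basis words beginning with $p$, other than $pc$. None of them occurs in any value of $\partial$, so they are independent in $H_*(C)$. Counting them gives $G=1+t+3t^2+6t^3/(1-t)$. Now \eqref{E:SS} reads
\[
P_\varepsilon=(1+t)\Big(1+2t+6t^2+14t^3+17t^4+\frac{18\,t^5}{1-t}\Big)=Q_0.
\]

\noindent\textbf{The case $\eta=1$.} The image of $\delta$ has the basis $c$, $Xu$, $Xuc$, $Xuv-Xpc$, $Xuvc$. Hence $F=1+3t+6t^2+8t^3/(1-t)$. The chain map $\mu$ is a projector onto the span of the words $q^?v^?c^?$. The homology of this subcomplex has the basis $\mathbf 1,q,v,qc,vc,qvc$, so $M=1+2t+2t^2+t^3$.

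Every cycle $w\in D$ is homologous to $\mu w$ in $C$. So these six classes span the image of $H$ in $H_*(C)$. The last three are boundaries, being the images under $\mu\nu$ of the cycles $qv-qp$, $pv$ and $qpv$. The first three are independent, since the boundaries of degree $\le1$ are spanned by $a-q$, $p-v$, $u$ and $c$. So $G=1+2t$, and \eqref{E:SS} reads
\[
P_\varepsilon=(1+t)\Big(1+2t+t^2+4t^3+7t^4+\frac{8\,t^5}{1-t}\Big)=Q_1.\qedhere
\]
\end{proof}

\section{Cohomology for an arbitrary character}\label{S:All}

\begin{theorem}\label{T:Main}
Let $A$ have $n$ letters, let $\kk$ be a field, and let $\varepsilon$ be a character of $\Pl_A$. Let $m$ be the size of the smallest interval $B\subseteq A$ containing all letters on which $\varepsilon$ vanishes. Put $\beta_k=\dim H^k(\Pl_A;\kk,\varepsilon)$.
\begin{enumerate}
\item If $m\le1$, then $H^*(\Pl_A;\kk,\varepsilon)$ is an exterior algebra on $n$ generators.
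\item If $m=2$, then $P_\varepsilon=(1+t)^{n-2}(1+2t+2t^2+t^3)$.
\item If $m=3$, then $P_\varepsilon=(1+t)^{n-3}Q_0$ when $\varepsilon$ vanishes on the middle letter of $B$, and $P_\varepsilon=(1+t)^{n-3}Q_1$ otherwise.
\item If $m\ge4$, then
\[
1\le2^{m/2-2}<\liminf_{k\to\infty}\beta_k^{1/k}\le\limsup_{k\to\infty}\beta_k^{1/k}<2^m.
\]
\end{enumerate}
In particular, the cohomology is finite-dimensional if and only if $m\le2$, and the $\beta_k$ are bounded if and only if $m\le3$.
\end{theorem}

\begin{proof}
Point~1 is Corollary~\ref{C:One}. In the other cases, Theorem~\ref{T:Red} expresses $P_\varepsilon$ as $(1+t)^{n-m}$ times the Poincar\'e series of $\Pl_B$, and $\varepsilon$ vanishes on both extreme letters of $B$. For $m=2$ the latter series is $1+2t+2t^2+t^3$ by \cite[Theorem~10]{Leb2}. For $m=3$ it is given by Proposition~\ref{P:Three}.

Let $m\ge4$. The factor $(1+t)^{n-m}$ does not decrease the coefficients, nor does it increase their upper growth rate. There are at most $(2^m-1)^k$ critical $k$-tuples on $B$, which gives the upper bound. The lower bound follows from Theorem~\ref{T:Lower} for $B$, because
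\[
\frac{1}{m-1}\binom{m-2}{2}=\frac m2-2+\frac1{m-1}.\qedhere
\]
\end{proof}

In the case $m=2$ the product is known as well, by Theorem~\ref{T:Red} and the two-letter multiplication table in \cite[Theorem~10]{Leb2}. Our use of two different characters has one more consequence.

\begin{corollary}
Let $l$ be the size of the smallest interval $B=[n-l+1,n]$ containing all letters on which $\varepsilon$ vanishes. The projective dimension of the left $\kk\Pl_A$-module $\kk_\varepsilon$ is
\begin{itemize}
\item $n$ if $l\le1$;
\item $n+1$ if $l=2$;
\item $\infty$ if $l\ge3$.
\end{itemize}
\end{corollary}

\begin{proof}
Suppose that $\varepsilon(x)\neq0$, where $x$ is the letter $1$. Right multiplication by $x-\varepsilon(x)$ is injective on the graded algebra $R$. By Lemma~\ref{L:Flat}, its cokernel is $R''=\kk\Pl_{[2,n]}$, with $x$ acting by the scalar $\varepsilon(x)$. So $\pd_RR''\le1$, and $\pd_R\kk_\varepsilon\le\pd_{R''}\kk_\varepsilon+1$. Iterating, we get
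\[
\pd_R\kk_\varepsilon\le n-l+\pd_{\kk\Pl_B}\kk_\varepsilon.
\]
For $l=0,1,2$, the last term is at most the Hochschild dimension of $\kk\Pl_B$, which is $0,1,3$ respectively~\cite[\S7]{Leb2}. This gives the upper bounds.

Let $\lambda$ agree with $\varepsilon$ on the letters outside $B$, and vanish on those of $B$. By Theorem~\ref{T:Red},
\[
\Ext^*_R(\kk_\varepsilon,\kk_\lambda)\simeq\Lambda(\kk^{n-l})\otimes H^*(\Pl_B;\varepsilon_0,\varepsilon).
\]
The second factor is non-zero in degree $l$ for $l\le1$. For $l\ge2$, note that $\varepsilon$ vanishes on the smallest letter of $B$. If $l\ge3$, Theorem~\ref{T:Lower} gives non-zero classes in all large degrees. If $l=2$, rename the letters of $B$ as $1,2$. The critical triple $(\{2\},\{1\},\{1,2\})$ is a cycle, and there are no critical quadruples. So $H^3\neq0$.
\end{proof}

For $m\ge4$, we do not know whether $P_\varepsilon$ is a rational function, or whether the growth rate depends on $m$ alone.

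\end{document}
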